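\documentclass[aps,prd,a4paper,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{Exact bounds on the turnaround radius in scalar-tensor gravity from the quasilocal mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The turnaround surface is located in scalar-tensor gravity by means of the quasilocal mass, without perturbation theory or symmetries. For spherical structures in equilibrium in a de Sitter universe, and couplings $\omega(\phi)\geq\omega_*>-1$, we prove that $\phi_0H_0^2R^3\leq m_0(\omega_*+2)/(\omega_*+1)$, where $m_0$ is the local part of this mass. The bound allows strong fields and nonlinear potentials, and its coefficient is optimal. Exact versions are given for time-dependent structures and for static ones of arbitrary shape.
\end{abstract}

\maketitle

\section{Introduction}
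\label{sec:1}

In an accelerating universe, a given mass can hold together only a region of finite size. In general relativity (GR) with a cosmological constant $\Lambda$, a spherical shell around a mass $M$ can reverse its expansion only within the {\em turnaround radius} $(3M/\Lambda)^{1/3}$ \cite{Stuchlik, PT, PTT}. Since this is an upper limit, a single oversized structure would contradict the theory.

The corresponding limit in modified gravity is known only approximately. It has been computed in linearized scalar-tensor theories \cite{FaraoniMG, BDRST, PR, SR}, for $f({\cal R})$ solutions of constant or nearly constant curvature \cite{CDL}, and recently in a weak-field Horndeski model \cite{Ozer}. Turnaround in particular $f({\cal R})$ models has been followed numerically \cite{Lopes, DelPopolo}, and non-spherical structures have been treated in perturbation theory \cite{GF1, GF2, OD}. However, viable models often rely on strong nonlinearities of the scalar field \cite{KW, HS}. We are not aware of a bound proved for the full field equations of a general class of scalar-tensor theories.

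A covariant approach is based on the Hawking-Hayward quasilocal mass \cite{Hawking, Hayward}. In Ref.~\cite{FLP} this mass is split into a local and a cosmological part, and the turnaround radius is defined by their equality. Faraoni, Giusti, and C\^ot\'e \cite{FGC} carried this definition over to scalar-tensor gravity, using the mass of Ref.~\cite{Fmass}. Their result is an implicit equation, valid to first order for spherical, time-independent perturbations of a Friedmann-Lema\^itre-Robertson-Walker (FLRW) universe. The equality of the two parts is postulated there, and is not derived from the motion of matter.

Here we first obtain an exact turnaround equation for the same mass, valid for time-dependent fields and surfaces of any shape. This step extends to scalar-tensor gravity an idea of Ikumi and Shiromizu \cite{IS}, who related freely falling 2-surfaces to Hayward's energy in GR. The equation contains a scalar charge in addition to the mass. Our main result is a nonperturbative estimate of this charge, which gives the optimal bounds (\ref{main}) and (\ref{mainstatic}) on the turnaround radius. For static structures without symmetry we prove the volume bound (\ref{volume}). The numerical coefficients are familiar from linearized gravity \cite{BD, DEF, HS}; what is new is that they are upper limits in the nonlinear theory. As a consequence, the criterion of Ref.~\cite{FGC} turns out to be the optimal necessary condition for binding in the class of theories with $\omega\geq0$.

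We use the signature $-+++$, the curvature conventions of Ref.~\cite{Wald}, and units $G=c=1$. Matter is minimally coupled to the Jordan frame metric $g_{ab}$ and the action is
\be
S=\frac{1}{16\pi}\int d^4x\sqrt{-g}\left[\phi{\cal R}-\frac{\omega(\phi)}{\phi}\nabla^c\phi\nabla_c\phi-V(\phi)\right]+S_{(m)}\,,
\ee
with $\phi>0$ and $2\omega+3>0$. In terms of
\be
\alpha(\phi)\equiv\frac{1}{\sqrt{2\omega+3}}\,,\qquad
F(\phi)\equiv\phi\frac{dV}{d\phi}-2V=\phi^3\frac{d}{d\phi}\left(\frac{V}{\phi^2}\right),
\ee
the field equations are
\begin{eqnarray}
&&\phi\, G_{ab}=8\pi T_{ab}+\frac{\omega}{\phi}\left(\nabla_a\phi\nabla_b\phi-\frac12 g_{ab}\nabla^c\phi\nabla_c\phi\right)+\nabla_a\nabla_b\phi-g_{ab}\Box\phi-\frac V2 g_{ab}\,,\label{FE}\\
&&\nabla_a\left(\alpha^{-1}\nabla^a\phi\right)=\alpha\left(8\pi T+F\right),\label{SE}
\end{eqnarray}
where $T={T^a}_a$. A zero $\phi_0$ of $F$ with $V_0\equiv V(\phi_0)>0$ gives a de Sitter solution with $H_0^2=V_0/(6\phi_0)$. Metric $f({\cal R})$ gravity is the case $\omega=0$, $\phi=df/d{\cal R}$, $V=\phi{\cal R}-f$, for which $\alpha^2=1/3$ \cite{SF}.

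\section{Exact turnaround equation with quasilocal mass}
\label{sec:2}

Let ${\cal S}$ be a closed spacelike 2-surface of area $4\pi R^2$, with tangent vectors $e_A^a$, induced metric $h_{ab}$, and intrinsic derivative $D_A$. Brackets $\langle\dots\rangle$ denote the area average over ${\cal S}$. Choose orthogonal unit normals $u^a$ (future-directed) and $n^a$ (outward), and write
\be
\nabla_Au^a=\left(\frac\theta2\,\delta_A^B+{\sigma_A}^B\right)e_B^a+\varpi_An^a\,,\qquad k=h^{ab}\nabla_an_b\,,
\ee
with $\sigma_{AB}$ traceless. Subscripts $u$ and $n$ denote contraction with these normals, and $\phi_n\equiv n^a\nabla_a\phi$.

The scalar-tensor mass in Eq.~(16) of Ref.~\cite{Fmass} is obtained by inserting Eq.~(\ref{FE}) into
\be
M_{ST}=\frac{R^3}{2}\left\langle\phi\left(K-\varpi_A\varpi^A\right)\right\rangle,\qquad K\equiv\frac12h^{ac}h^{bd}R_{abcd}\,,\label{mass}
\ee
and we keep it in this form. The normal fundamental form $\varpi_A$ is Hayward's anholonomicity. It depends on the normal frame, which will be fixed below.

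Cover ${\cal S}$ with freely falling test particles of 4-velocity $u^a$, and let an overdot denote differentiation with respect to their proper time. The vectors $e_A^a$ dragged along by the particles obey the geodesic deviation equation. Therefore $h_{AB}=g_{ab}e^a_Ae^b_B$ satisfies
\be
\dot h_{AB}=\theta h_{AB}+2\sigma_{AB}\,,\qquad
\ddot h_{AB}=2\nabla_Au^c\,\nabla_Bu_c-2R_{AuBu}\,.
\ee
Differentiating $\theta=h^{AB}\dot h_{AB}/2$ and using the algebraic identity $h^{AB}R_{AuBu}=K+G_{nn}$, one finds
\be
\dot\theta+\frac{\theta^2}{2}=-\left(K-\varpi_A\varpi^A\right)-G_{nn}-\sigma_{AB}\sigma^{AB}\,.\label{ray}
\ee
The bracket is the one appearing in the mass (\ref{mass}), cf.~Ref.~\cite{IS}.

To compute $G_{nn}$, note that $u^au^b\nabla_a\nabla_b\phi=\ddot\phi$ along geodesics, and that $h^{ab}\nabla_a\nabla_b\phi=D^2\phi+k\phi_n-\theta\dot\phi$. Then Eq.~(\ref{FE}) gives
\be
\phi\,G_{nn}=8\pi T_{nn}-\frac V2+\frac{\omega}{2\phi}\left(\phi_n^2+\dot\phi^2-|D\phi|^2\right)+\ddot\phi-D^2\phi-k\phi_n+\theta\dot\phi\,.
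\ee
We multiply Eq.~(\ref{ray}) by $\phi R^3/2$ and average. Since $\langle D^2\phi\rangle=0$,
\be
\frac{R^3}{2}\left\langle\phi\left(\dot\theta+\frac{\theta^2}{2}\right)\right\rangle=-M_{ST}-Q+R^3\left(\frac{\langle V\rangle}{4}-4\pi{\cal P}\right),\label{motion}
\ee
where the scalar charge $Q$ and the effective pressure ${\cal P}$ are
\begin{eqnarray}
Q&\equiv&\frac{R^3}{2}\left\langle\theta\dot\phi-k\phi_n+\frac{\omega}{2\phi}\left(\phi_n^2-\dot\phi^2-|D\phi|^2\right)\right\rangle,\\
8\pi{\cal P}&\equiv&\left\langle8\pi T_{nn}+\ddot\phi+\frac{\omega}{\phi}\dot\phi^2+\phi\,\sigma_{AB}\sigma^{AB}\right\rangle.
\end{eqnarray}
For a sphere of symmetry moving radially, $\theta=2\dot R/R$ and $kn^a-\theta u^a=2\nabla^aR/R$. These relations then reduce to
\begin{eqnarray}
&&\phi R^2\ddot R=-M_{ST}-Q+R^3\left(\frac V4-4\pi{\cal P}\right),\label{sphmotion}\\
&&M_{ST}=\frac{\phi R}{2}\left(1-\nabla^cR\nabla_cR\right),\qquad
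Q=-R^2\nabla^cR\nabla_c\phi+\frac{\omega R^3}{4\phi}\nabla^c\phi\nabla_c\phi\,,\label{sphMQ}
\end{eqnarray}
and $M_{ST}/\phi$ is the Misner-Sharp-Hernandez mass \cite{MSH}.

A spherical shell which stops expanding has $\dot R=0$ and $\ddot R\leq0$ at that instant. To generalize these conditions, let ${\cal S}$ be any surface whose mean curvature vector $kn^a-\theta u^a$ is spacelike and outward. There is then exactly one normal frame with $\theta=0$. We call ${\cal S}$ {\em bound} if $\langle\phi\,\dot\theta\rangle\leq0$ in this frame, and a {\em turnaround surface} if equality holds. By Eq.~(\ref{motion}), turnaround surfaces are the solutions of
\be
M_{ST}+Q=R^3\left(\frac{\langle V\rangle}{4}-4\pi{\cal P}\right).\label{exact}
\ee
This equation involves no background, gauge choice, or approximation.

\section{Upper bound on the turnaround radius in scalar-tensor gravity}
\label{sec:3}

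Equation~(\ref{exact}) limits the size of a structure only if $Q$ can be controlled, and $Q$ depends on the solution of the nonlinear field equations inside ${\cal S}$. We now estimate it in spherical symmetry, allowing time dependence.

Let ${\cal S}$ bound a ball with a regular centre, in which $r\equiv\sqrt\phi\,R$ has spacelike gradient. The Einstein frame metric $\tilde g_{ab}=\phi\,g_{ab}$ can then be written as
\be
d\tilde s^2=-e^{2\delta}B\,dt^2+\frac{dr^2}{B}+r^2d\Omega_{(2)}^2\,,\qquad B(t,r)=1-\frac{2\tilde M}{r}>0\,,\label{Emetric}
\ee
and we take the ball to lie in a slice of constant $t$. Let $w^a$ be the normal to this slice, with $g_{ab}w^aw^b=-1$. Let $\rho$ and $P_r$ be the Jordan frame energy density and radial pressure seen by $w^a$. A prime denotes $\partial/\partial r$. We assume that, for two positive constants $\lambda$ and $\beta$:
\begin{enumerate}
\item[(a)] $\rho\geq0$ and $P_r\geq0$ in the ball.
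\item[(b)] $\lambda\phi^2\leq V\leq2\phi/R^2$ in the ball.
\item[(c)] In the ball,
\be
\Sigma\equiv-\alpha\left(8\pi T+F\right)-\nabla_a\left(\alpha^{-1}w^aw^b\nabla_b\phi\right)\leq8\pi\beta\rho\,.\label{source}
\ee
\item[(d)] On ${\cal S}$, $\alpha\leq\beta$ and $r\phi'/\phi\leq4\alpha^2$.
\end{enumerate}
The first inequality in (b) provides the vacuum energy. The second reads $\Lambda R^2\leq1$ in GR, and excludes structures of the size of the horizon. If $\rho>0$, condition (c) always holds for some $\beta$. It holds with $\beta=\max\alpha$ if $-T\leq\rho$ and the term with time derivatives does not outweigh the restoring term $\alpha F$. Condition (d) excludes a steep outward growth of $\phi$ at ${\cal S}$. For isolated structures in equilibrium, (c) and (d) are derived from the field equations in Sec.~\ref{sec:4}.

The mass is split into a local and a cosmological part according to
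\be
M_{ST}=m+\frac{\phi H_\lambda^2R^3}{2}\,,\qquad H_\lambda^2\equiv\frac{\lambda\phi}{6}\,.
\ee
The analogous local part in the Einstein frame is $\mu\equiv\tilde M-\lambda r^3/12$.

Define $\chi$ by $d\chi=-d\phi/(2\alpha\phi)$ and let $W=V/\phi^2$, so that the gravitational Lagrangian in the Einstein frame is $[\tilde{\cal R}-2(\tilde\nabla\chi)^2-W]/16\pi$. We use the variables
\be
x=r\chi'\,,\quad y=\frac{r\,\partial_t\chi}{e^\delta B}\,,\quad q=rBx\,,\quad \epsilon=\frac{4\pi r^2\rho}{\phi^2}\,,\quad p=\frac{4\pi r^2P_r}{\phi^2}\,.
\ee
The $(t,t)$ and $(r,r)$ Einstein equations for the metric (\ref{Emetric}) are
\be
\mu'=\epsilon+\frac B2\left(x^2+y^2\right)+\frac{r^2}{4}\left(W-\lambda\right),\qquad
\delta'=\frac{x^2+y^2}{r}+\frac{\epsilon+p}{rB}\,.\label{mu}
\ee
The first one shows that $\mu\geq0$, and is equivalent to
\be
(rB)'=1-2\epsilon-B\left(x^2+y^2\right)-\frac{r^2W}{2}\,.\label{rB}
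\ee
Since $\alpha^{-1}\nabla_a\phi=-2\phi\nabla_a\chi$, the scalar equation (\ref{SE}) becomes $q'+\delta'q=r^2\Sigma/(2\phi^2)$, or
\be
q'=(\beta-x)\epsilon-\Delta-xp-Bx\left(x^2+y^2\right),\qquad
\Delta\equiv\frac{r^2\left(8\pi\beta\rho-\Sigma\right)}{2\phi^2}\geq0\,.\label{q}
\ee

As in proofs of Buchdahl-type inequalities \cite{TKW, KS}, we look for a monotonic quantity. The appropriate one here is
\be
Z\equiv\beta^2\mu-\beta q-\frac{q^2}{2rB}\,,
\ee
for which $Z'=\beta^2\mu'-(\beta+x)q'+x^2(rB)'/2$. When Eqs.~(\ref{mu})--(\ref{q}) are substituted, the coefficient of $\epsilon$ is $\beta^2-(\beta+x)(\beta-x)-x^2=0$, so the matter density cancels. The coefficient of $B(x^2+y^2)$ is $\beta^2/2+x(\beta+x)-x^2/2$, a perfect square. One is left with the identity
\be
Z'=\frac B2\left(x^2+y^2\right)(\beta+x)^2+(\beta+x)(\Delta+xp)+\frac{\beta^2r^2}{4}(W-\lambda)+\frac{x^2}{4}\left(2-r^2W\right).\label{Z}
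\ee
Since $r^2W=VR^2/\phi$, conditions (a)--(c) make every term non-negative wherever $x\geq0$.

Suppose that $x>0$ on ${\cal S}$. Let $r_1\geq0$ be the outermost zero of $x$ in the ball, which exists because $x=0$ at the centre. Then $Z(r_1)=\beta^2\mu(r_1)\geq0$, and $Z$ is non-decreasing between $r_1$ and ${\cal S}$. Thus $Z\geq0$ on ${\cal S}$ and, because $\alpha\leq\beta$ there,
\be
rB\left(\alpha x+\frac{x^2}{2}\right)\leq\beta^2\mu\qquad\mbox{on }{\cal S}\,.\label{key}
\ee
If instead $x\leq0$ on ${\cal S}$, condition (d) gives $-2\alpha\leq x\leq0$. The left hand side of (\ref{key}) is then non-positive, and the inequality holds again.

It remains to return to the Jordan frame. Inserting $\nabla_aR=(\nabla_ar+\alpha r\nabla_a\chi)/\sqrt\phi$, $\nabla_a\phi=-2\alpha\phi\nabla_a\chi$, and $\omega\alpha^2=(1-3\alpha^2)/2$ in Eq.~(\ref{sphMQ}) yields
\begin{eqnarray}
m&=&\sqrt\phi\left[\mu-\alpha q-\frac{\alpha^2}{2}\,rB\left(x^2-y^2\right)\right],\label{mJ}\\
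Q&=&\sqrt\phi\left[2\alpha q+\frac{1+\alpha^2}{2}\,rB\left(x^2-y^2\right)\right].\label{QJ}
\end{eqnarray}
Their sum is $\sqrt\phi\,[\mu+\alpha q+rB(x^2-y^2)/2]$, so (\ref{key}) implies
\be
m+Q\leq\left(1+\beta^2\right)\sqrt\phi\,\mu\,,\qquad m\geq\left(1-\beta^2\right)\sqrt\phi\,\mu\,,
\ee
where the second inequality uses $\alpha\leq1$. Finally, $V/4\geq3\phi H_\lambda^2/2$ by (b), and Eq.~(\ref{sphmotion}) gives
\be
\left(\phi H_\lambda^2-4\pi{\cal P}\right)R^3-\phi R^2\ddot R\leq m+Q\leq\left(1+\beta^2\right)\sqrt\phi\,\mu\,.\label{diff}
\ee
We conclude that {\em under conditions (a)--(d) with $\beta<1$, every bound sphere obeys}
\be
\left(\phi H_\lambda^2-4\pi{\cal P}\right)R^3\leq\frac{1+\beta^2}{1-\beta^2}\,m\,.\label{main}
\ee
Neither the metric nor the scalar field has been expanded, and no equation of state or density profile has been chosen.

\section{Structures in equilibrium}
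\label{sec:4}

We now consider an isolated structure which has settled down in a de Sitter universe, and show that $\lambda$ and $\beta$ are then fixed by the theory. The metric and $\phi$ are static,
\be
ds^2=-N^2dt^2+\gamma_{ij}dx^idx^j\,,
\ee
but no spatial symmetry is assumed yet. The static slice is compact and bounded by horizons, where $N=0$ and the fields are smooth. The trace $\Pi$ of the matter stresses satisfies $0\leq\Pi\leq\rho$. The theory has a single de Sitter vacuum $\phi_0$, in the sense that $V_0>0$ and
\be
F<0\ \ \mbox{for}\ \phi<\phi_0\,,\qquad F\geq0\ \ \mbox{and}\ \ \omega\geq\omega_*>-\frac32\ \ \mbox{for}\ \phi\geq\phi_0\,.\label{class}
\ee
These conditions are needed only on an interval containing $\phi_0$ and the values taken by $\phi$. We set $\beta=(2\omega_*+3)^{-1/2}$ and $\lambda=V_0/\phi_0^2$. The surface ${\cal S}$ lies in vacuo in the static slice, and encloses a region ${\cal D}$ which contains all the matter and no horizon.

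In terms of the spatial current $J_i=-N\alpha^{-1}\nabla_i\phi$, Eq.~(\ref{SE}) reads
\be
\nabla_iJ^i=N\alpha\left[8\pi(\rho-\Pi)-F\right].\label{J}
\ee
As in no-hair theorems \cite{Bekenstein}, we multiply by a Lipschitz function $\zeta(\phi)$ and integrate over the whole slice with the proper volume element. The boundary term vanishes with $N$, leaving
\be
\int\zeta\,\nabla_iJ^i=\int\frac N\alpha\,\frac{d\zeta}{d\phi}\,|\nabla\phi|^2\,.\label{parts}
\ee
For $\zeta=\min(\phi-\phi_0,0)$ the right hand side is non-negative, while the left hand side would be negative if $\phi<\phi_0$ somewhere. Hence
\be
\phi\geq\phi_0\,,\qquad F\geq0\,,\qquad V\geq\lambda\phi^2\geq V_0\,,\qquad\alpha\leq\beta\label{signs}
\ee
everywhere.

Take $u^a$ normal to the slice. Then $\theta$, $\sigma_{AB}$, $\varpi_A$, and $\dot\phi$ vanish, while $N\dot\theta=-(D^2N+kN_n)$ and $N\ddot\phi=-(D^AN D_A\phi+N_n\phi_n)$. After an integration by parts on ${\cal S}$, Eq.~(\ref{motion}) becomes
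\be
M_{ST}+Q-\frac{R^3}{4}\langle V\rangle=\frac{R^3}{2}\left\langle\phi\,\frac{|DN|^2}{N^2}+\left(\phi k+\phi_n\right)\frac{N_n}{N}\right\rangle.\label{static}
\ee

Suppose first that the structure is spherical, with $B>0$, $P_r\geq0$, and $VR^2\leq2\phi$ in ${\cal D}$. Conditions (a)--(c) then follow from (\ref{signs}). Integrating Eq.~(\ref{J}) over the exterior of ${\cal S}$ shows that $\phi_n\leq0$ on ${\cal S}$, so (d) holds too. A bound sphere has $N_n\geq0$, and $\phi k+\phi_n=2\phi\,n^a\nabla_ar/r>0$. Equation~(\ref{static}) therefore gives $\phi H_\lambda^2R^3\leq m+Q$, to which the estimates of Sec.~\ref{sec:3} apply. Moreover, $\phi H_\lambda^2\geq\phi_0H_0^2$, so that $m$ is not larger than
\be
m_0\equiv M_{ST}-\frac{\phi_0H_0^2R^3}{2}\,.
\ee
Thus, {\em if $\omega_*>-1$, every bound sphere around such a structure obeys}
\be
R^3\leq\frac{\omega_*+2}{\omega_*+1}\,\frac{m_0}{\phi_0H_0^2}\,.\label{mainstatic}
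\ee
The potential enters only through its vacuum. In $f({\cal R})$ gravity the coefficient is $2$.

Now drop spherical symmetry and the three extra conditions just used. The flux of the scalar field through ${\cal S}$ is
\be
I\equiv-\oint_{\cal S}N\phi_n=\int_{\cal D}\left(\alpha\nabla_iJ^i-\frac N\alpha\frac{d\alpha}{d\phi}|\nabla\phi|^2\right).
\ee
Choose $\zeta(\phi)=\int_{\phi_0}^\phi\max(-d\alpha/d\phi,0)\,d\phi\geq0$. The contribution of the second term is at most the right hand side of Eq.~(\ref{parts}). Using Eq.~(\ref{J}) and $F\geq0$, we obtain
\be
I\leq8\pi\int_{\cal D}N\alpha\,(\alpha+\zeta)(\rho-\Pi)\,.
\ee
If $\omega(\phi)$ is monotonic or constant, $\alpha+\zeta$ equals either $\alpha(\phi)$ or $\alpha(\phi_0)$, and then
\be
I\leq8\pi\beta^2\int_{\cal D}N(\rho-\Pi)\,.\label{flux}
\ee
In a static spacetime $R_{uu}=\nabla^2N/N$, and the trace-reversed form of Eq.~(\ref{FE}) gives
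\be
\nabla^i\left(\phi\nabla_iN+\frac N2\nabla_i\phi\right)=N\left[4\pi(\rho+\Pi)-\frac V2\right].
\ee
Introduce the Tolman mass $M_T=\int_{\cal D}N(\rho+\Pi)$ \cite{Tolman} and the redshifted volume ${\cal V}=\int_{\cal D}N$. Integration over ${\cal D}$, with (\ref{signs}) and (\ref{flux}), yields
\be
\oint_{\cal S}\phi N_n\leq4\pi\left(1+\beta^2\right)M_T-3\phi_0H_0^2{\cal V}\,.
\ee
Therefore, {\em if $\omega$ is monotonic and gravity nowhere pulls outward on ${\cal S}$ ($N_n\geq0$), then for any shape of the structure and of the surface}
\be
{\cal V}\leq\frac{2\omega_*+4}{2\omega_*+3}\,\frac{4\pi M_T}{3\phi_0H_0^2}\,.\label{volume}
\ee
The normalization of $N$ cancels between the two sides. For non-monotonic $\omega$ the same proof gives the coefficient $1+\sup\alpha(\alpha+\zeta)$. In $f({\cal R})$ gravity, the mean density $M_T/{\cal V}$ is at least $3/2$ times the vacuum density $V_0/16\pi$, compared with the factor $2$ of GR \cite{PT}.

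\section{Comparison with previous literature}
\label{sec:5}

In GR, $\phi=1$, $V=2\Lambda$, and $Q=0$. For a vacuum sphere, Eq.~(\ref{exact}) gives $R^3=3m_0/\Lambda$, as in Refs.~\cite{Stuchlik, PT}. Equation~(\ref{static}) shows that $R^3\leq3m_0/\Lambda$ holds exactly for every surface in a static vacuum region with $k\geq0$ and $N_n\geq0$. For a mass $M$ in smooth dark energy with $P=w\rho$ and $V=0$, one has $M_{ST}\simeq M+4\pi\rho R^3/3$. Equation~(\ref{exact}) then returns $R^3=-3M/[4\pi(1+3w)\rho]$, the result of Ref.~\cite{PTT}.

Next, consider static weak fields with $\gamma_{ij}=(1-2\Phi)\delta_{ij}$. We work to first order in the metric potentials, $H_0^2R^2$, and $\phi/\phi_0-1$, but we do not linearize $F$ or $\alpha$. Let ${\cal S}$ be a coordinate sphere around a distribution of non-relativistic matter of any shape and of mass $M$. Then $K=D^2\Phi+2\Phi_n/R$, and the time-time component of Eq.~(\ref{FE}) is $2\phi_0\nabla^2\Phi=8\pi\rho+V/2+\nabla^2\phi$. Gauss's theorem gives
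\be
M_{ST}=M+\frac{1}{16\pi}\int_{\cal D}V-\frac Q2\,,\qquad Q=\frac{I}{4\pi}\,.\label{weak}
\ee
Under the assumptions leading to (\ref{flux}), $Q\leq2\beta^2M\leq\beta^2(2m_0+Q)$. This is equivalent to $(1-\beta^2)(m_0+Q)\leq(1+\beta^2)m_0$. Hence (\ref{mainstatic}) also holds for non-spherical sources at this order.

Equation~(\ref{weak}) does not require (\ref{class}). For constant $\omega$ and constant $V=2\Lambda$, Eq.~(\ref{SE}) gives $Q=2\alpha^2(M+2\Lambda R^3/3)$, and Eq.~(\ref{exact}) yields
\be
R^3=\frac{2\omega+4}{2\omega+1}\,\frac{3M}{\Lambda}\,,
\ee
in agreement with Eq.~(3.27) of Ref.~\cite{BDRST}.

If instead $F$ is linearized around a de Sitter vacuum, the scalar acquires a mass $m_s$, which we take to be much larger than $H_0$. A point source then has $Q=2\alpha^2MY$, with $Y=(1+m_sR)e^{-m_sR}$. At the turnaround radius,
\be
m_0=M\left(1-\alpha^2Y\right),\qquad\phi_0H_0^2R^3=M\left(1+\alpha^2Y\right).\label{yukawa}
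\ee
For constant $\omega$ and $m_sR\ll1$, both (\ref{mainstatic}) and (\ref{volume}) are saturated at this order. Their coefficients cannot be lowered.

We can now assess the criterion of Refs.~\cite{FLP, FGC}, which in a de Sitter background equates $|m_0|$ with $\phi_0H_0^2R^3/2$. According to (\ref{mainstatic}), the ratio of the local to the cosmological part on a bound sphere satisfies
\be
\frac{m_0}{\phi_0H_0^2R^3/2}\geq\frac{2(\omega_*+1)}{\omega_*+2}\,.
\ee
For $\omega_*\geq0$ the right hand side is at least unity. The local part must then be at least as large as the cosmological one, and equality is approached in unscreened $f({\cal R})$ gravity. This gives the criterion a dynamical justification as an upper limit. It does not, in general, locate the radius of zero acceleration. In GR it exceeds that radius by the factor $2^{1/3}$ at equal $m_0$. For $-1<\omega<0$ it fails even as a limit, by Eq.~(\ref{yukawa}). The reason is that the scalar field lowers the quasilocal mass while it strengthens the attraction.

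\section{An example in Brans-Dicke gravity}
\label{sec:6}

We show that the time-dependent bound (\ref{main}) is optimal in each Brans-Dicke theory with constant $\omega>-1$ and an analytic potential for which $V/\phi^2$ has a positive minimum $\lambda$. Normalize this minimum to lie at $\phi_0=1$, so that $\phi=e^{-2\alpha\chi}$ and $H_0^2=\lambda/6$. Consider time-symmetric initial data with dust at rest and
\be
\chi=\frac{2\pi}{3}\,\eta\,\rho_cr^2\,,\qquad\rho=\phi^2\rho_c\,,\qquad\rho_c=\frac{3H_0^2}{4\pi(1+\alpha^2)}\,,
\ee
where $\eta>0$ is a parameter. The momentum constraint is trivial. The Hamiltonian constraint, the first of Eqs.~(\ref{mu}), is a linear equation for $\mu$ with a regular solution near $r=0$. The data are analytic, so they determine an exact local solution by the Cauchy-Kovalevskaya theorem.

Near the centre, with relative corrections of order $r^2$ or smaller,
\be
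\mu=\frac{4\pi}{3}\rho_cr^3\,,\qquad q=\eta\mu\,,\qquad\Sigma=8\pi\eta\rho_c\,.
\ee
Equations~(\ref{mJ}) and (\ref{QJ}) give $m=(1-\alpha\eta)\mu+{\cal O}(r^5)$ and $Q=2\alpha\eta\mu+{\cal O}(r^5)$. At the centre, Eq.~(\ref{SE}) gives $\ddot\phi=8\pi\alpha(\alpha-\eta)\rho_c$. It follows from Eq.~(\ref{sphmotion}) that
\be
{\cal P}=\alpha(\alpha-\eta)\rho_c+{\cal O}(r^2)\,,\qquad
\frac{\ddot R}{R}=-\frac{8\pi}{3}\,\alpha(\alpha-\eta)\rho_c+{\cal O}(r^2)\,.
\ee
For $\eta<\alpha$, all sufficiently small spheres are bound and satisfy (a)--(d) with $\beta=\alpha$. On them
\be
\lim_{r\to0}\frac{\left(\phi H_\lambda^2-4\pi{\cal P}\right)R^3}{m}=\frac{1+\alpha^2-3\alpha(\alpha-\eta)}{1-\alpha\eta}\,.
\ee
As $\eta\to\alpha$ this tends to $(1+\alpha^2)/(1-\alpha^2)=(\omega+2)/(\omega+1)$, so no smaller coefficient is possible in (\ref{main}).

The same family shows that two of our restrictions are necessary. If $-3/2<\omega\leq-1$, then $m/\mu$ tends to zero or becomes negative as $\eta\to\alpha$, while the spheres remain bound. No inequality of the form (\ref{main}) can then hold with any positive coefficient. If instead $\omega>-1$ and $\eta>\alpha$, condition (c) fails for $\beta=\alpha$, and so does the estimate (\ref{diff}). Away from equilibrium, some restriction on the scalar field data is therefore needed for this estimate.

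\section{Conclusions}
\label{sec:7}

The scalar-tensor quasilocal mass governs the motion of a freely falling shell, and Eq.~(\ref{exact}) locates the turnaround surface in an arbitrary solution of the theory. It removes the assumptions of weak fields, time independence, and spherical symmetry made in Ref.~\cite{FGC}. The identity (\ref{Z}) eliminates the scalar charge from this equation and produces explicit limits on the turnaround radius. For structures in equilibrium these limits depend on the theory only through its de Sitter vacuum and the smallest value of $\omega$. Within the class (\ref{class}), neither the shape of the potential nor strong gravity in the core can lead to their violation. A violation would therefore test a whole class of theories at once.

The exact bounds in terms of $M_{ST}$ require spherical symmetry. For other shapes we have obtained such a bound only to first order, and an exact one in terms of the Tolman mass. In time-dependent situations the constant $\beta$ depends on the solution through condition (c). Theories with derivative self-interactions lie outside our analysis. The geometric identity (\ref{ray}) applies to them as well, but a new estimate of the scalar charge would be needed.

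\end{document}
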